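\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[defi]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\ga}{\mathfrak{g}(\alpha)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A short proof of Montarani's theorem]{A short proof of Montarani's theorem\\ on Gan-Ginzburg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montarani's functor takes a $D$-module on a space of quiver representations to a module over a Gan-Ginzburg algebra. We give a short, elementary proof of this fact for every quiver, dimension vector, rank and character, with her operators and her parameters. The arrows act as matrices whose entries are generators of the Weyl algebra. One family of defining relations is then the canonical commutation relation, and the other is a single contraction of the equivariance condition.
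\end{abstract}

\maketitle

\section{Introduction}

This note concerns a link between $D$-modules and the algebras $\A_{n,\lambda,\nu}(Q)$ that Gan and Ginzburg attached to a quiver $Q$ in \cite{GG}. These are higher rank versions of the deformed preprojective algebras of \cite{CBH}. For affine Dynkin $Q$ they are Morita equivalent to symplectic reflection algebras of wreath products.

In \cite[Section 9]{CEE} Calaque, Enriquez and Etingof turn a $D$-module on $\mathfrak{sl}_N$ into a module over a rational Cherednik algebra of type $A$, by tensoring with $(\C^N)^{\otimes n}$ and taking invariants. A trigonometric analogue in type $BC$ is due to Etingof, Freund and Ma \cite{EFM}.

In \cite{Mo} Montarani, following a suggestion of Ginzburg, extends the rational construction to all quivers. Let $M$ be a $D$-module on $\Rep_\alpha(Q)$, let $U=\bigoplus_i\C^{\alpha_i}$, and let $\chi$ be a character of $\ga=\prod_i\mathfrak{gl}_{\alpha_i}$. Her main theorem \cite[Theorem 3.1]{Mo} says that explicit operators make the $\chi$-eigenspace
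$$
F_{n,\chi}(M)=(M\otimes U^{\otimes n})^{\ga}_{\chi}
$$
into an $\A_{n,\lambda,-1}(Q)$-module, and it determines $\lambda$.

Her proof is the only one we know for general quivers. Most of it is devoted to the deformed preprojective relation. The left side of that relation is expanded in dual bases and split into a commutator part and an anticommutator part. The first is evaluated by Schur's lemma and a count of dimensions. The second is expanded again, in dual bases of $\ga$, and is matched with the Weil representation by means of a reordering lemma. Two more invariant operators then have to be evaluated.

The purpose of this note is to show that these steps can be dropped. We start from the other end, and evaluate the Weil representation on one matrix unit. The answer is a matrix entry of the left side of the preprojective relation, minus a constant (Lemma \ref{moment}). The relation follows at once. Apart from linear algebra, the proof uses only the commutation rule of the Weyl algebra, and it relies on no result of \cite{Mo} or of any other paper.

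The ingredients are not new, and our contribution is the shortcut that they provide. Matrices of differential operators on quiver spaces, and coordinate formulas for the quantum moment map, go back to Holland \cite{H}, who used them to map a deformed preprojective algebra to a Hamiltonian reduction; see also \cite[Section 1.5]{EGGO}. Lemma \ref{moment} is the form that such a formula takes for the Weil representation. For linear quivers a normally ordered version appears in \cite[Lemma 6.5]{Mo}, where it serves another purpose. The commutation rule \eqref{ccr} is the matrix form of Van den Bergh's double bracket \cite{VdB}. The use of equivariance to trade the action on $M$ for transpositions comes from \cite{CEE} and \cite{Mo}. Our check of the relation between different tensor factors is essentially that of \cite{Mo}.

Section \ref{algebras} fixes the presentation of the Gan-Ginzburg algebra. Section \ref{functors} states the theorem, proves it, and ends with an example and two remarks.

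\section{Gan-Ginzburg algebras}\label{algebras}

\subsection{Quivers.}
Let $Q$ be a finite quiver with vertex set $I$; loops and multiple arrows are allowed. An arrow $a$ goes from $t(a)$ to $h(a)$. The double $\Qb$ has an extra arrow $a^*\colon h(a)\to t(a)$ for each $a\in Q$. We put $a^{**}=a$, and $\e(a)=1$, $\e(a^*)=-1$ for $a\in Q$. The symmetrized Ringel form has the symmetric matrix
$$
c_{ij}=2\delta_{ij}-\#\{a\in\Qb : h(a)=i,\ t(a)=j\}.
$$

\subsection{Definition of the algebra.}
Fix $n\geq1$. Let $B=\bigoplus_{i\in I}\C e_i$, with the $e_i$ orthogonal idempotents, and let $\B=B^{\otimes n}$. Throughout, $(y)_\ell$ means $y$ placed in the $\ell$-th of $n$ tensor factors, and $s_{\ell m}\in S_n$ is a transposition. Let $\mathcal{T}_n$ be the algebra generated by $\B\rtimes\C[S_n]$ and symbols $(a)_\ell$, for $a\in\Qb$ and $1\leq\ell\leq n$, subject to
\begin{equation}\label{smash}
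(a)_\ell=(e_{h(a)})_\ell(a)_\ell(e_{t(a)})_\ell,\qquad
[(e_i)_m,(a)_\ell]=0,\qquad
\sigma(a)_\ell\sigma^{-1}=(a)_{\sigma(\ell)}
\end{equation}
for $m\neq\ell$ and $\sigma\in S_n$. This is the algebra $T_{\B}\mathcal{E}\rtimes\C[S_n]$ of \cite{GG,Mo}. The following is \cite[Definition 2.1]{Mo}, with the signs absorbed into $\e$.

\begin{defi}
For $\lambda\in\C^I$ and $\nu\in\C$, the algebra $\A_{n,\lambda,\nu}(Q)$ is obtained from $\mathcal{T}_n$ by imposing, for all $\ell$,
\begin{equation}\tag{I}\label{I}
\sum_{a\in\Qb}\e(a)\,(a)_\ell(a^*)_\ell=\sum_{i\in I}\Big(\lambda_i(e_i)_\ell+\nu\sum_{m\neq\ell}(e_i)_\ell(e_i)_m s_{\ell m}\Big),
\end{equation}
and, for all $\ell\neq m$ and $a,b\in\Qb$,
\begin{equation}\tag{II}\label{II}
[(a)_\ell,(b)_m]=-\nu\,\e(a)\,\delta_{b,a^*}\,(e_{h(a)})_\ell(e_{t(a)})_m s_{\ell m}.
\end{equation}
\end{defi}

\section{The functors $F_{n,\chi}$}\label{functors}

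\subsection{The main theorem.}
Fix a dimension vector $\alpha$. Let $U=\bigoplus_i\C^{\alpha_i}$, with $e_i$ acting as the projection onto $\C^{\alpha_i}$, and let $\ga=\prod_i\mathfrak{gl}_{\alpha_i}\subset\End(U)$. A point $\rho$ of $\Rep_\alpha(\Qb)$ is a family of operators $\rho(a)\in e_{h(a)}\End(U)e_{t(a)}$, $a\in\Qb$. The Lie algebra $\ga$ acts by $(x\cdot\rho)(a)=[x,\rho(a)]$. By cyclicity of the trace, it preserves the symplectic form
$$
\eta(\rho,\tau)=\sum_{a\in\Qb}\e(a)\,\tr\big(\rho(a)\tau(a^*)\big).
$$
The Weyl algebra $W_\alpha=\mathcal{D}(\Rep_\alpha(Q))$ is generated by the vector space $\Rep_\alpha(\Qb)$, with relations $[\rho,\tau]=\eta(\rho,\tau)$.

Choose bases with $\eta(\rho_p,\rho^q)=\delta_{pq}$. The tensor $\sum_p\rho_p\otimes\rho^p$ is inverse to $\eta$, so it is $\ga$-invariant and independent of the choice. The Weil representation $\xi\colon\ga\to W_\alpha$ is given by
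\begin{equation}\label{weil}
\xi(x)=\frac12\sum_p(x\cdot\rho^p)\rho_p .
\end{equation}
It satisfies $[\xi(x),\rho]=x\cdot\rho$, because the Leibniz rule gives the two sums $\frac12\sum_p\eta(\rho_p,\rho)\,x\cdot\rho^p$ and $\frac12\sum_p\eta(x\cdot\rho,\rho^p)\rho_p$, each equal to $\frac12\,x\cdot\rho$.

Let $M$ be a $W_\alpha$-module. On $M\otimes U^{\otimes n}$ we let $W_\alpha$ act through $M$, and $\B\rtimes\C[S_n]$ through $U^{\otimes n}$. For $x\in\ga$ and $a\in\Qb$ define operators on this space by
\begin{equation}\label{operators}
\Delta(x)=\xi(x)+\sum_{m=1}^n(x)_m,\qquad\qquad
(a)_\ell=\sum_p\rho_p\,(\rho^p(a))_\ell .
\end{equation}
For a character $\chi=\sum_i\chi_i\tr_{\mathfrak{gl}_{\alpha_i}}$ of $\ga$, put
$$
F_{n,\chi}(M)=\{f\in M\otimes U^{\otimes n} : \Delta(x)f=\chi(x)f\ \text{ for all }x\in\ga\}.
$$
In \cite{Mo} it is assumed that $\sum_i\chi_i\alpha_i=n$, since otherwise this space is zero. We will not need that assumption.

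\begin{thm}[Montarani]\label{main}
The space $F_{n,\chi}(M)$ is stable under $\B\rtimes\C[S_n]$ and the operators $(a)_\ell$. They make it a module over $\A_{n,\lambda,\nu}(Q)$, functorially in $M$, with
$$
\lambda_i=\chi_i-\frac12\sum_j c_{ji}\alpha_j,\qquad\qquad \nu=-1.
$$
\end{thm}

\subsection{Proof of Theorem \ref{main}.}
Index the standard bases of the spaces $\C^{\alpha_i}$ by disjoint sets $J_i$, and let $E_{uv}\in\End(U)$ be the matrix units. Applying both sides to a basis tensor shows that
\begin{equation}\label{flip}
\sum_{u\in J_i,\ v\in J_j}(E_{uv})_\ell(E_{vu})_m=
\begin{cases}
(e_i)_\ell(e_j)_m s_{\ell m}&\text{if }m\neq\ell,\\
\alpha_j\,(e_i)_\ell&\text{if }m=\ell.
\end{cases}
\end{equation}

For $a\in\Qb$, $u\in J_{h(a)}$ and $v\in J_{t(a)}$, let $\rho^{a,uv}$ be the representation that sends $a$ to $E_{uv}$ and all other arrows to zero. Put $a_{uv}=-\e(a)\rho^{a^*,vu}$, so that $\rho^{a,uv}=\e(a)\,a^*_{vu}$. By the definition of $\eta$, the number $\eta(a_{uv},\tau)$ is the $(u,v)$ entry of $\tau(a)$. Hence we may take $\{\rho_p\}=\{a_{uv}\}$ and $\{\rho^p\}=\{\rho^{a,uv}\}$, and we have
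\begin{equation}\label{ccr}
(a)_\ell=\sum_{u,v}a_{uv}\,(E_{uv})_\ell,\qquad\qquad
[a_{uv},b_{v'u'}]=\e(a)\,\delta_{b,a^*}\,\delta_{uu'}\,\delta_{vv'}.
\end{equation}
Finally, put $d_i=\frac12\sum_{h(a)=i}\alpha_{t(a)}$, so that $\lambda_i=\chi_i+d_i-\alpha_i$. Here and below, sums over arrows are taken in $\Qb$.

\begin{lem}\label{moment}
For $u,v\in J_i$ we have
$$
\sum_{h(a)=i}\ \sum_{z\in J_{t(a)}}\e(a)\,a_{vz}a^*_{zu}=\xi(E_{uv})+d_i\,\delta_{uv}.
$$
\end{lem}

\begin{proof}
Since $E_{uv}\cdot\rho^{a,wz}=\delta_{vw}\,\rho^{a,uz}-\delta_{zu}\,\rho^{a,wv}$, formula \eqref{weil} reads
\begin{align*}
2\,\xi(E_{uv})&=\sum_{h(a)=i}\sum_z\e(a)\,a^*_{zu}a_{vz}-\sum_{t(a)=i}\sum_w\e(a)\,a^*_{vw}a_{wu}\\
&=\sum_{h(a)=i}\sum_z\e(a)\big(a^*_{zu}a_{vz}+a_{vz}a^*_{zu}\big),
\end{align*}
where we replaced $a$ by $a^*$ in the second sum. By \eqref{ccr} we have $\e(a)\,a^*_{zu}a_{vz}=\e(a)\,a_{vz}a^*_{zu}-\delta_{uv}$, and there are $2d_i$ pairs $(a,z)$.
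\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The relations \eqref{smash} and functoriality in $M$ are immediate from \eqref{operators}. The operator $\Delta(x)$ clearly commutes with $\B\rtimes\C[S_n]$. It also commutes with $(a)_\ell$, since
$$
[\Delta(x),(a)_\ell]=\sum_p\Big((x\cdot\rho_p)\,(\rho^p(a))_\ell+\rho_p\,\big((x\cdot\rho^p)(a)\big)_\ell\Big)=0
$$
by invariance of $\sum_p\rho_p\otimes\rho^p$. So $\mathcal{T}_n$ acts on $F_{n,\chi}(M)$.

For $\ell\neq m$, formulas \eqref{ccr} and \eqref{flip} give
$$
[(a)_\ell,(b)_m]=\e(a)\,\delta_{b,a^*}\sum_{u,v}(E_{uv})_\ell(E_{vu})_m
=\e(a)\,\delta_{b,a^*}\,(e_{h(a)})_\ell(e_{t(a)})_m s_{\ell m},
$$
which is \eqref{II} with $\nu=-1$.

Now let $f\in F_{n,\chi}(M)$. We apply in turn Lemma \ref{moment}, the equation $\Delta(E_{uv})f=\chi_i\delta_{uv}f$ for $u,v\in J_i$, and \eqref{flip}:
\begin{align*}
\sum_{a}\e(a)\,(a)_\ell(a^*)_\ell\,f
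&=\sum_i\sum_{u,v\in J_i}(E_{vu})_\ell\big(\xi(E_{uv})+d_i\,\delta_{uv}\big)f\\
&=\sum_i\sum_{u,v\in J_i}(E_{vu})_\ell\Big((\chi_i+d_i)\,\delta_{uv}-\sum_{m=1}^n(E_{uv})_m\Big)f\\
&=\sum_i\Big((\chi_i+d_i-\alpha_i)(e_i)_\ell-\sum_{m\neq\ell}(e_i)_\ell(e_i)_m s_{\ell m}\Big)f .
\end{align*}
This is \eqref{I} with $\nu=-1$ and $\lambda_i=\chi_i+d_i-\alpha_i$.
\end{proof}

\subsection{The Jordan quiver, and two remarks.}
Let $Q$ have one vertex and one loop $a$, let $\alpha=N$, and take $\chi=\frac nN\tr$. Then $d=N$ and $\lambda=n/N$. The operators $x_\ell=(a)_\ell$ commute with each other, as do the operators $y_\ell=(a^*)_\ell$, and
$$
[x_\ell,y_m]=s_{\ell m}\quad(\ell\neq m),\qquad\qquad
[x_\ell,y_\ell]=\frac nN-\sum_{m\neq\ell}s_{\ell m}.
$$
These are the relations of a rational Cherednik algebra of $S_n$, the case studied in \cite{CEE}.

\begin{rem}
The only division in the argument is by $2$, and it is already present in \eqref{weil}. So the theorem and its proof hold over any commutative ring containing $\frac12$. Connectedness of $Q$ is not used, and some of the $\alpha_i$ may be zero.
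\end{rem}

\begin{rem}
Regard $(a)_\ell$ and $\mu(x)=\Delta(x)-\chi(x)$ as elements of the algebra $R=W_\alpha\otimes\End(U^{\otimes n})$. The proof shows that the image of $\mathcal{T}_n$ in $R$ commutes with $\mu(\ga)$, that \eqref{II} holds in $R$, and that the two sides of \eqref{I} differ by
$$
\sum_i\sum_{u,v\in J_i}(E_{vu})_\ell\,\mu(E_{uv}).
$$
Hence the action in Theorem \ref{main} comes from a homomorphism from $\A_{n,\lambda,-1}(Q)$ to the quantum Hamiltonian reduction $\big(R/R\mu(\ga)\big)^{\ga}$. For $n=1$ this is, up to normalization, Holland's homomorphism; see \cite{H} and \cite[Section 1.5]{EGGO}.
\end{rem}

\end{document}
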